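\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title{Hyperbolic $3$-manifolds are not generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\rl}{rl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\inr}{int}
\newcommand\sm{\setminus}
\newcommand\dd{\partial}
\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H^3}
\newcommand\SL{\mathrm{SL}_2(\mathbb C)}
\newcommand\PSL{\mathrm{PSL}_2(\mathbb C)}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

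\begin{abstract}
We order closed orientable $3$-manifolds by the least number of crossings in a surgery diagram and prove that all but an exponentially small fraction of the irreducible ones contain an incompressible torus. In particular, the proportion of hyperbolic manifolds among irreducible manifolds with at most $n$ crossings tends to~$0$ exponentially fast. The same holds for integral and for rational homology spheres. Each homeomorphism type is counted once.
\end{abstract}

\maketitle

\section{Introduction}

By geometrization, a closed orientable irreducible $3$-manifold contains an incompressible torus, or is a small Seifert fibered space, or is hyperbolic. Ever since Thurston's Dehn surgery theorem, the last case has been regarded as the generic one. This view has been confirmed for random Heegaard splittings \cite{DT06,Mah10} and, recently, for surgeries on closed braids~\cite{WZ26}. These models count presentations rather than manifolds, and the presentations are very long compared with the number of handles or strands.

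For knots and links, the corresponding belief is known to fail. Malyutin~\cite{Mal19}, continuing~\cite{Mal20}, proved that satellites have positive upper density among prime links ordered by crossing number. Belousov and Malyutin~\cite{BM19} proved the same for prime knots and conjectured that the density is~$1$. The reason behind these results is that a satellite structure can be created in a small part of a diagram. It is remarked in~\cite{Mal19} that such locality also speaks against the genericity of hyperbolic $3$-manifolds. To our knowledge, no theorem of this kind has been available for closed irreducible manifolds. We prove one here, in the strong form: hyperbolic manifolds have density zero.

A \emph{surgery diagram} of~$M$ is a link diagram in~$S^2$ such that surgery on the link with its blackboard framing gives~$M$. By the Lickorish--Wallace theorem, every closed orientable $3$-manifold has one. The \emph{crossing number} $\crn(M)$ is the least number of crossings in a surgery diagram of~$M$. This is the direct counterpart of the crossing number of a link, and it is the order in which manifolds are tabulated in the census of Lins and Lins~\cite{LL13}. We call a closed manifold \emph{atoroidal} if it is irreducible and contains no embedded incompressible torus.

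\begin{thm}\label{T}
Let $\mathcal C$ be the class of all closed orientable irreducible $3$-manifolds, or of all irreducible rational homology spheres, or of all irreducible integral homology spheres. Let $P_n$ be the number of manifolds $M\in\mathcal C$ with $\crn(M)\le n$, and let $A_n$ be the number of atoroidal manifolds among them. Then the limit $\mu=\lim_{n\to\infty}\sqrt[n]{P_n}$ exists, $1<\mu<\infty$, and
\[
\limsup_{n\to\infty}\sqrt[n]{A_n}~<~\mu .
\]
\end{thm}

Since hyperbolic manifolds are atoroidal, we obtain the following.

\begin{cor}
In each of the three classes, let $H_n$ be the number of hyperbolic manifolds with at most $n$ crossings. There is $\gamma>0$ such that
\[
\frac{H_n}{P_n}~\le~\frac{A_n}{P_n}~\le~e^{-\gamma n}
\]
for all sufficiently large~$n$.
\end{cor}

\begin{remark}
Theorem~\ref{T} says nothing about manifolds ordered by the number of tetrahedra, and that question is left open. Our proof relies on exponential growth and on the planar separator theorem, and neither is available for general triangulations.
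\end{remark}

\begin{remark}
The way in which framings are charged is immaterial. For instance, the proof applies to Cha's surgery complexity~\cite{Cha18}: one works with a minimal diagram of an optimal framed link, with kinks added to realize the framing. Each of our local modifications raises that complexity by a bounded amount as well.
\end{remark}

Section~\ref{sec:idea} explains the strategy, states three propositions, and derives Theorem~\ref{T} from them. Section~\ref{sec:aux} collects auxiliary lemmas, and the propositions are proved in the remaining sections. All $3$-manifolds are compact, connected and orientable, and they are counted up to homeomorphism. For geometrization, JSJ decompositions, simplicial volume and the thick-thin decomposition we refer to~\cite{AFW15,Mar16}. The letter $C$ denotes absolute constants, which may change from one occurrence to the next.

\section{The idea of the proof of Theorem~\ref{T}}\label{sec:idea}

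In~\cite{Mal19}, an essential torus is created at one place of a diagram. We create tori at $\theta n$ places at once, in the manner of Kesten's pattern theorem~\cite{Ke63}. This costs $O(\theta n)$ crossings, while the logarithm of the number of choices is about $\theta n\log(1/\theta)$. The difficulty is that a manifold does not remember its surgery link. Curves drawn near different crossings may be trivial, or isotopic to each other, in the manifold. We therefore introduce a count of essentially different places, and prove that the manifolds for which this count is small are few.

\begin{definition}[Clusters and labels]
Let $D$ be a connected oriented surgery diagram of~$M$, viewed as a $4$-valent plane graph. Each edge~$e$ has a Wirtinger generator $x_e\in\pi_1(M)$. An \emph{$r$-partition} of~$D$ is a partition of its crossings into \emph{clusters}, each of which has at most $r$ elements and spans a connected subgraph. Edges joining different clusters are called \emph{cut edges}.

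Choose disjoint regular neighborhoods $U_B\subset S^2$ of the subgraphs spanned by the clusters~$B$, and number the edges and half-edges of $D\cap U_B$ as $e_1,\dots,e_k$, where $k\le 4r$. The \emph{type} of~$B$ is the pair $(U_B,D\cap U_B)$, with its crossing information, orientations and numbering, up to orientation-preserving homeomorphism. For given~$r$ there are finitely many types. The \emph{label} of~$B$ consists of its type and of the tuple $(x_{e_1},\dots,x_{e_k})$, taken up to simultaneous conjugation in~$\pi_1(M)$. A label is \emph{large} if this tuple generates a subgroup with at least four elements.
\end{definition}

A disconnected diagram presents a connected sum. Hence an irreducible manifold $M\ne S^3$ has a connected diagram with $\crn(M)\ge1$ crossings. For each such~$M$ and each~$r$, we fix such a diagram and an $r$-partition of it with at most $C\crn(M)/\sqrt r$ cut edges (see Lemma~\ref{lem:sep}). We write $t_r(M)$ for the number of distinct labels that occur.

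\begin{definition}[Retract length]
The \emph{retract length} $\rl(M)$ is the least number of simplices in a connected simplicial complex~$Q$ of dimension at most~$2$ such that $\pi_1(M)$ is a retract of~$\pi_1(Q)$.
\end{definition}

This is a variant of Cooper's presentation length~\cite{Co99}. Passing to retracts will allow us to identify clusters with equal labels.

\begin{prop}\label{P:growth}
The limit $\mu=\lim\sqrt[n]{P_n}$ exists, and $1<\mu<\infty$.
\end{prop}

\begin{prop}\label{P:main}
For every $r\ge1$ there is an integer $c=c(r)$ such that the following holds, where $M$ ranges over atoroidal manifolds other than~$S^3$.
\begin{itemize}
\item[\rm(i)] We have $\rl(M)\le C\bigl(r\,t_r(M)+\crn(M)/\sqrt r\bigr)$.
\item[\rm(ii)] All but at most $c$ labels of~$M$ are large. To each nonempty set~$\Sigma$ of large labels of~$M$ one can assign an irreducible manifold~$M_\Sigma$ with $H_1(M_\Sigma)\cong H_1(M)$ and $\crn(M_\Sigma)\le\crn(M)+c|\Sigma|$.
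\item[\rm(iii)] For $n,j\ge1$, a given manifold is homeomorphic to~$M_\Sigma$ for at most $c^jn$ pairs $(M,\Sigma)$ with $\crn(M)\le n$ and $|\Sigma|=j$.
\end{itemize}
\end{prop}

\begin{prop}\label{P:few}
For $0<\eps\le1/2$, the number of atoroidal manifolds~$M$ with $\crn(M)\le n$ and $\rl(M)\le\eps n$ is at most $\exp\bigl(Cn\eps\log(1/\eps)\bigr)$.
\end{prop}

\begin{remark}
Both hypotheses of Proposition~\ref{P:few} are needed. The finite covers of one suitable hyperbolic manifold already give superexponentially many manifolds with $\rl(M)\le \eps n$; see~\cite{BGLM02}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T}]
By Proposition~\ref{P:growth}, we can fix $\eps$ so small that the bound in Proposition~\ref{P:few} is at most~$\mu^{n/2}$. By assertion~(i) of Proposition~\ref{P:main}, we can fix first~$r$ and then $\delta>0$ so that the conditions $\crn(M)\le n$ and $t_r(M)\le2\delta n$ imply $\rl(M)\le\eps n$. Then
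\[
A_n~\le~1+\mu^{n/2}+B_n,
\]
where $B_n$ is the number of atoroidal $M\in\mathcal C\sm\{S^3\}$ with $\crn(M)\le n$ and $t_r(M)>2\delta n$. For large~$n$, each of these has at least $\delta n$ large labels.

Let $0<\theta<\delta$ and $j=\lfloor\theta n\rfloor$. Each manifold counted by~$B_n$ has at least $(\delta/\theta)^j$ sets~$\Sigma$ of $j$ large labels, and the manifolds~$M_\Sigma$ belong to~$\mathcal C$. Assertions~(ii) and~(iii) give
\[
B_n\,(\delta/\theta)^j~\le~c^jn\,P_{n+cj}.
\]
Consequently,
\[
\limsup_{n\to\infty}\sqrt[n]{B_n}~\le~\mu\cdot\bigl(c\mu^c\theta/\delta\bigr)^{\theta}.
\]
The right-hand side is less than~$\mu$ when $\theta<\delta/(c\mu^c)$.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

In the first two lemmas, $D$ is a connected surgery diagram of~$M$ with $n\ge1$ crossings. We place its link~$L$ in $S^2\times(-1,1)\subset S^3$.

\begin{lem}\label{lem:sep}
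The crossings of~$D$ can be numbered $1,\dots,n$, and the set $\{1,\dots,n\}$ can be recursively bisected into intervals, down to single points, with the following property. Call these intervals \emph{nodes}, and let $S(A)$ be the set of edges joining the two children of a node~$A$. Then
\[
\sum_A|A|^{1/4}|S(A)|\le Cn\qquad\text{and}\qquad\sum_{|A|>r}|S(A)|\le \frac{Cn}{\sqrt r}\quad(r\ge1).
\]
In particular, $D$ has an $r$-partition with at most $Cn/\sqrt r$ cut edges.
\end{lem}

\begin{proof}
Since degrees are at most~$4$, the planar separator theorem~\cite{LT79} splits any set~$A$ of at least two crossings into two parts of size at most $2|A|/3$ that are joined by at most $C\sqrt{|A|}$ edges. Apply it recursively and number the crossings accordingly. The nodes with $2R/3<|A|\le R$ are pairwise disjoint, so there are at most $3n/(2R)$ of them. Summing over $R=(3/2)^k$ gives both inequalities. As clusters, take the connected components of the maximal nodes of size at most~$r$.
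\end{proof}

\begin{lem}\label{lem:cycle}
The fundamental class of~$M$ is represented by a singular cycle $\sum_v\zeta_v$, indexed by the crossings, with $\dd\zeta_v=\sum_h\phi_h$, where $h$ runs over the half-edges at~$v$. Each of the chains $\zeta_v$ and $\phi_h$ is a signed sum of at most $C$ simplices, and $\phi_h=-\phi_{h'}$ for the two halves $h,h'$ of an edge.
\end{lem}

\begin{proof}
The construction is standard; compare~\cite{Cha18}. The dual graph of~$D$ cuts $S^2$ into squares, one for each crossing. Their suspensions cut $S^3$ into balls, each with four bigonal faces and two arcs of~$L$. Remove a tube around each arc. A surgery solid torus is the mapping cylinder of the map from the boundary torus to a circle that collapses the blackboard longitudes. So we attach to the boundary annulus of each removed tube the corresponding part of this mapping cylinder.

This presents $M$ as a union of $n$ copies of one fixed block. The block has four faces, each the union of a holed bigon and an annulus, and faces are paired by the left-right reflection according to the edges of~$D$. Triangulate the block so that all four faces carry the same symmetric triangulation, and subdivide barycentrically.
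\end{proof}

Thus the simplicial volume of an irreducible manifold~$M$ is at most $C\crn(M)$. It follows that the total volume of the hyperbolic JSJ pieces of~$M$, and hence their number, is at most $C\crn(M)$.

A $3$-manifold with boundary is \emph{excellent} if it is irreducible, is not a ball, has incompressible boundary, and contains no essential annulus or torus. Myers~\cite{My93} proved that, in a $3$-manifold without spherical boundary components, every knot is homotopic to a knot with excellent exterior.

\begin{lem}\label{lem:E}
There is a one-cusped hyperbolic manifold~$E$ that has the homology of a solid torus and does not embed in~$S^3$. No atoroidal manifold contains two disjoint copies of~$E$.
\end{lem}

\begin{proof}
Let $E$ be an excellent knot exterior in the connected sum of two Poincar\'e spheres. If $E$ embedded in~$S^3$, it would be the exterior of a knot with a surgery yielding a reducible homology sphere. Gordon and Luecke~\cite{GL89} proved that there is no such surgery.

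If $E$ lies in an atoroidal manifold, then the torus $\dd E$ bounds a solid torus or lies in a ball. In both cases one of its sides embeds in~$S^3$. This side must be the complement of~$E$, which therefore contains no copy of~$E$.
\end{proof}

To \emph{insert $E$ along a knot} is to replace a tubular neighborhood of the knot by~$E$, gluing the null-homologous slope of~$\dd E$ to the meridian. This does not change homology, and the original manifold and knot are recovered from the result together with the inserted copy of~$E$. By the relative Lickorish--Wallace theorem (see~\cite{Ro97}), any two oriented $3$-manifolds with identified boundaries are related by surgery on a framed link in the interior. Hence insertion is achieved by surgery on a fixed framed link in the tubular neighborhood.

\section{Proof of Proposition~\ref{P:growth}}

There are at most $C^n$ connected diagrams with at most $n$ crossings~\cite{Tu63}, so $P_n\le C^n$. Inserting~$E$ along a nontrivial knot $K\subset S^3$ with $m$ crossings gives an irreducible homology sphere with at most $Cm$ crossings. It has only one JSJ piece homeomorphic to~$E$, so it determines~$K$ up to reflection. The number of knots grows exponentially~\cite{ES87}, and therefore $\limsup\sqrt[n]{P_n}>1$.

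To show that the limit exists, take $M_1,\dots,M_k\in\mathcal C\sm\{S^3\}$, each with at most $m$ crossings. Some edge of the diagram of~$M_i$ has a nontrivial Wirtinger generator. Let $\gamma_i$ and $\gamma_i'$ be two small meridian circles around this edge. Neither lies in a ball in~$M_i$, so the exterior~$X_i$ of $\gamma_i\cup\gamma_i'$ in~$M_i$ is irreducible and has incompressible boundary. Let $W$ be the exterior of the Whitehead link. For each $i<k$, join $X_i$ to $X_{i+1}$ by a copy of~$W$, gluing its null-homologous longitudes to the meridians of $\gamma_i'$ and~$\gamma_{i+1}$. Insert~$E$ along $\gamma_1$ and~$\gamma_k'$. The resulting manifold~$N$ is irreducible and $H_1(N)\cong\bigoplus_i H_1(M_i)$, so $N\in\mathcal C$.

We have $\crn(N)\le k(m+C)$. Indeed, present $M_1\#\cdots\#M_k$ by drawing the diagrams between concentric circles, with disjoint arcs that join $\gamma_i'$ to~$\gamma_{i+1}$, miss the diagrams, and cross the $i$th circle once. A regular neighborhood of the union of these two curves, the arc, and the $i$th summing sphere is a connected sum of two solid tori. It is turned into~$W$ by surgery on a fixed framed link. This link can be pushed into a neighborhood of the two curves and the arc, where it adds a bounded number of crossings.

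The copies of $W$ and~$E$ are $k+1$ of the at most $Ckm$ hyperbolic JSJ pieces of~$N$. Once they are specified, $N$ determines the sequence $M_1,\dots,M_k$ up to reversal. Hence
\[
P_{k(m+C)}~\ge~\frac{(P_m-1)^k}{(Cm)^{k+1}}.
\]
As $P_n$ is nondecreasing, $\liminf\sqrt[n]{P_n}\ge\bigl((P_m-1)/(Cm)\bigr)^{1/(m+C)}$ for every~$m$. Taking the upper limit as $m\to\infty$ completes the proof.

\section{Proof of Assertion (i) of Proposition~\ref{P:main}}

The group $\pi_1(M)$ is presented by the generators~$x_e$, two Wirtinger relations for each crossing, and one surgery relation for each component of~$L$. A \emph{strand} of a cluster~$B$ is a component~$s$ of the part of~$L$ lying over~$U_B$. Let $w_s$ be the product, in order along~$s$, of the generators of the edges that pass over~$s$, with the signs of the crossings as exponents. The surgery relator of a component is the product of the words~$w_s$ of its successive strands.

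For each label~$\alpha$ choose a cluster~$B_\alpha$ with this label. If a cluster~$B$ has label $\alpha=\alpha(B)$, we use the common type to identify its edges and strands with those of~$B_\alpha$. Define a group~$G$ with generators $y_{\alpha,e}$ for the edges and half-edges of~$B_\alpha$, generators $u_{\alpha,s}$ for the strands of~$B_\alpha$, and a generator $g_B$ for each cluster. The relations are as follows.
\begin{itemize}
\item For each label~$\alpha$, we impose the Wirtinger relations of~$B_\alpha$ on the $y_{\alpha,e}$, the relations $u_{\alpha,s}=w_s(y_{\alpha,\cdot})$, and $u_{\alpha,s}=1$ for closed strands~$s$.
\item For each cut edge, with halves $e$ at~$B$ and $e'$ at~$B'$, we impose
\[
g_B\,y_{\alpha(B),e}\,g_B^{-1}=g_{B'}\,y_{\alpha(B'),e'}\,g_{B'}^{-1}.
\]
\item For each component of~$L$ containing cut edges, we require the product of the elements $g_Bu_{\alpha(B),s}g_B^{-1}$ over its successive strands to be trivial.
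\end{itemize}

The formula $x_e\mapsto g_By_{\alpha(B),e}g_B^{-1}$, for $e$ incident to~$B$, defines a homomorphism $\pi_1(M)\to G$. In the other direction, send $y_{\alpha,e}$ and $u_{\alpha,s}$ to the elements $x_e$ and $w_s$ of~$B_\alpha$, and send $g_B$ to an element that conjugates the tuple of~$B_{\alpha(B)}$ to the tuple of~$B$. All relations of~$G$ are satisfied, and the composition $\pi_1(M)\to G\to\pi_1(M)$ is the identity.

If there are $k$ cut edges, then there are $k$ non-closed strands and at most $k+1$ clusters. So the number of generators of~$G$ plus the total length of its relators is at most $C(r\,t_r(M)+k)$. Triangulating the presentation complex proves assertion~(i).

\section{Proof of Assertion (ii) of Proposition~\ref{P:main}}\label{sec:ii}

In this section and the next, $c$ denotes constants that depend only on~$r$.

The group $\pi_1(M)$ is torsion-free, or else is finite with cyclic or generalized quaternion Sylow subgroups. Thus it has at most three conjugacy classes of subgroups of order at most~$3$. Hence at most $c$ labels fail to be large.

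\subsection{The model links}

For $g\ge2$, let $F$ be a disk with $g$ holes, let $y_1,\dots,y_g$ be the standard loops around the holes, and put $b_i=y_1\cdots y_i$. Then $b_1,\dots,b_g$ is a free basis of the fundamental group of the handlebody $\mathcal H_g=F\times[0,1]$. Take disjoint simple curves in~$F$ representing $b_2,\dots,b_{g-1}$. Their copies in $F\times\{0,1\}$, together with $\dd F\times\{1/2\}$, form a pants decomposition $\mathcal P_g$ of~$\dd\mathcal H_g$. By Myers' theorem, there is a knot $\kappa_g\subset\inr\mathcal H_g$, homotopic to~$b_1$, whose exterior~$Y_g$ in~$\mathcal H_g$ is excellent. We fix the link
\[
J_g=\kappa_g\cup\mathcal P_g .
\]
It has $3g-2$ components, and each is freely homotopic in~$\mathcal H_g$, up to orientation, to some $b_i$ or some $b_{i-1}^{-1}b_i$.

\subsection{The manifolds $M_\Sigma$}

Let $\alpha$ be a large label and $B=B_\alpha$. Words of length at most~$3$ in the generators of~$B$ represent at least three distinct nontrivial elements of~$\pi_1(M)$. List those generators of~$B$ that are nontrivial in~$\pi_1(M)$. After each of them put one of these three words, chosen to differ in~$\pi_1(M)$ from its neighbors in the list. We obtain words $w_1,\dots,w_g$, with $2\le g\le8r$, such that all $w_i$ and all $w_{i-1}^{-1}w_i$ are nontrivial in~$\pi_1(M)$. We call the type of~$B$ together with this list of words the \emph{scheme} of~$\alpha$. There are at most $c$ possible schemes.

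Since $U_B$ is connected, the Wirtinger generators of~$B$ are represented by loops in $(U_B\times(-1,1))\sm L$ with a common base point above~$L$. Thickening an embedded wedge of circles, we get an embedding
\[
\iota_\alpha\colon\mathcal H_g\to (U_B\times(-1,1))\sm L
\]
that sends $b_i$ to~$w_i$. We choose it to depend only on the scheme, and we regard it as an embedding in~$M$. Note that
\begin{equation}\label{eq:label}
\begin{gathered}
\text{$\alpha$ is determined by its scheme and}\\
\text{the conjugacy class of $(\iota_\alpha)_*\colon\pi_1(\mathcal H_g)\to\pi_1(M)$.}
\end{gathered}
\end{equation}

The handlebodies of different labels are disjoint. Let $J_\Sigma\subset M$ be the union of the links $\iota_\alpha(J_g)$ over $\alpha\in\Sigma$, and let $X_\Sigma$ be its exterior. Define $M_\Sigma$ by inserting~$E$ along every component of~$J_\Sigma$. Then $H_1(M_\Sigma)\cong H_1(M)$. For each $\alpha\in\Sigma$, the additional surgery link lies over~$U_{B_\alpha}$ and can be chosen to depend only on the scheme. Therefore $\crn(M_\Sigma)\le\crn(M)+c|\Sigma|$.

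Every component of~$J_\Sigma$ is homotopically nontrivial in~$M$, so none lies in a ball. As $M$ is irreducible, so is~$X_\Sigma$. Being irreducible with more than one boundary torus, $X_\Sigma$ has incompressible boundary. Hence $M_\Sigma$ is irreducible, and the inserted copies of~$E$ are among its JSJ pieces. This proves assertion~(ii).

\section{Proof of Assertion (iii) of Proposition~\ref{P:main}}

We shall recover the link~$J_\Sigma$ from~$M_\Sigma$, and then the labels from the link.

After shaving off a neighborhood of~$\mathcal P_g$, the map $\iota_\alpha$ embeds $Y_g$ in~$X_\Sigma$ and takes the torus boundary component of~$Y_g$ onto a component of~$\dd X_\Sigma$. The frontier of the image consists of pairs of pants. An essential simple closed curve in one of them is parallel to a curve of~$\mathcal P_g$, and so is nontrivial in~$\pi_1(M)$. Thus the frontier is incompressible, and $\pi_1(Y_g)$ injects into~$\pi_1(X_\Sigma)$.

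\begin{claim}\label{cl:rigid}
For each $g\ge2$ there is a number $N_g$ with the following property. Let $X$ be an irreducible manifold bounded by incompressible tori, and let $T$ be one of them. Then the $\pi_1$-injective embeddings $Y_g\to X$ that take the torus boundary component onto~$T$ induce at most $N_g$ conjugacy classes of homomorphisms $\pi_1(Y_g)\to\pi_1(X)$.
\end{claim}

\begin{proof}
Put the base points on the tori. Let $\Pi<\pi_1(Y_g)$ be the torus subgroup and $\iota$ an induced homomorphism, so that $\iota(\Pi)=\pi_1(T)$. Through~$\iota$, the group $\pi_1(Y_g)$ acts on the JSJ tree of~$X$ with abelian edge stabilizers. If it fixed no vertex, $Y_g$ would contain an essential surface with abelian fundamental group \cite[Section~2.3]{CS83}, contrary to excellence. The only vertex fixed by~$\pi_1(T)$ is that of the JSJ piece containing~$T$. So the image of~$\iota$ lies in the fundamental group~$\Gamma$ of this piece. The piece is not Seifert fibered, since otherwise the fiber would generate a normal cyclic subgroup of~$\pi_1(Y_g)$. Hence it is hyperbolic.

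Realize $\Gamma$ in $\PSL$ so that $\pi_1(T)$ is a lattice of translations whose shortest vector has length~$1$. By Shimizu's lemma, every element of $\Gamma\sm\pi_1(T)$ has lower left entry of modulus at least~$1$. So $\Gamma$ meets a fixed neighborhood of the identity trivially, and the number of its elements in a given compact set is bounded independently of~$X$.

Since $Y_g$ is acylindrical, Thurston's theorem \cite[Theorem~1.2]{Th86} says that the discrete faithful representations $\pi_1(Y_g)\to\PSL$ form a compact set up to conjugation. Fix a nontrivial $p\in\Pi$ and an element~$a$ not commuting with it. Each such representation is conjugate to a unique one in which $p$ acts by $z\mapsto z+1$ and $a(\infty)=0$, and these normalized representations form a compact set. It follows that the lattice $\iota(\Pi)$ has a fundamental domain of bounded diameter and that $\iota(p)$ has bounded length. After conjugating~$\iota$ by an element of~$\pi_1(T)$, the point $\iota(a)(\infty)$ is bounded as well. Then $\iota$ is conjugate to a normalized representation by an element of a fixed compact set. So the images of a finite generating set of~$\pi_1(Y_g)$ lie in a compact set that depends only on~$g$.
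\end{proof}

\begin{claim}\label{cl:out}
If $M$ is atoroidal and $\crn(M)\le n$, then the homeomorphisms of~$M$ induce at most $Cn$ elements of $\Out(\pi_1(M))$.
\end{claim}

\begin{proof}
For hyperbolic~$M$, Mostow rigidity and the lower bound on volumes of hyperbolic orbifolds give the bound $C\vol(M)\le Cn$. Spherical manifolds have mapping class groups of uniformly bounded order~\cite{McC02}. In the remaining case, $\pi_1(M)$ has center~$\Z$, and the quotient is an infinite triangle group~$\Delta$. As $\Hom(\Delta,\Z)=0$, the group $\Out(\pi_1(M))$ embeds in $\Out(\Delta)\times\{\pm1\}$, which has bounded order.
\end{proof}

Now fix a manifold~$N$ and suppose that $M_\Sigma\cong N$ with $|\Sigma|=j$. The link~$J_\Sigma$ has at most $24rj$ components. The JSJ pieces of~$M_\Sigma$ other than the inserted ones lie in~$M$. By Lemma~\ref{lem:E}, at most one of them is homeomorphic to~$E$. So there are at most $24rj+2$ possibilities for the set of pieces of~$N$ that correspond to the inserted ones. Fix one possibility. Undoing the insertions gives a manifold with a link $(M^\circ,J^\circ)$, whose exterior we denote by~$X^\circ$. This determines~$M$, and for each~$\Sigma$ in question there is a homeomorphism
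\[
h\colon(M,J_\Sigma)\to(M^\circ,J^\circ).
\]
We record the following data:
\begin{itemize}
\item the $j$ components $h\iota_\alpha(\kappa_g)$ of~$J^\circ$, in at most $2^{24rj}$ ways;
\item the scheme attached to each of them, in at most $c^j$ ways;
\item for each of them, the conjugacy class of the homomorphism $\pi_1(Y_g)\to\pi_1(X^\circ)$, in at most $c^j$ ways altogether, by Claim~\ref{cl:rigid};
\item the isomorphism $h_*\colon\pi_1(M)\to\pi_1(M^\circ)$ up to conjugation, in at most $Cn$ ways, by Claim~\ref{cl:out}.
\end{itemize}
Since $\pi_1(Y_g)$ maps onto $\pi_1(\mathcal H_g)$, these data determine~$\Sigma$ by~\eqref{eq:label}. Assertion~(iii) follows after enlarging~$c$.

\section{Proof of Proposition~\ref{P:few}}

Put $\ell=\eps n$; we may assume $\ell\ge1$. Let $Q$ be a complex with at most $\ell$ simplices such that $\pi_1(M)$ is a retract of~$\pi_1(Q)$, and let $\sigma\colon\pi_1(M)\to\pi_1(Q)$ be a section of the retraction.

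\subsection{The case of Seifert fibered manifolds}

We show that there are at most $C^\ell$ non-hyperbolic possibilities for~$M$. The torsion subgroup of $H_1(M)$ embeds in that of $H_1(Q)$, so its order is at most $3^\ell$ by Hadamard's inequality. This settles lens spaces. Every other non-hyperbolic atoroidal manifold fibers over~$S^2$ with three exceptional fibers. It is determined by the integers in the presentation
\[
\pi_1(M)=\langle x_1,x_2,x_3,h\mid h\text{ is central},\ x_i^{p_i}h^{q_i}=1,\ x_1x_2x_3=h^b\rangle,
\]
where $0<q_i<p_i$ and $\gcd(p_i,q_i)=1$.

Choose $\xi_i\ne\pm1$ with $\xi_i^{p_i}=(-1)^{q_i}$. The traces of two elements of $\SL$ and of their product can be prescribed arbitrarily. So there is a representation in~$\SL$ with $h\mapsto-I$ in which $x_i$ has eigenvalues $\xi_i^{\pm1}$. For fixed $\xi_2,\xi_3$, there are at least $(p_1-2)/2$ choices for the trace of~$x_1$, and at most two of them give a reducible representation. The conjugacy class of an irreducible one is closed in $\Hom(\pi_1(M),\SL)$. It is also open: nearby representations are irreducible, hence send $h$ to~$-I$, hence have the same three traces. Thus $\Hom(\pi_1(M),\SL)$ has at least $p_1/2-3$ connected components.

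This space is a continuous image of $\Hom(\pi_1(Q),\SL)$, which is defined by equations of degree at most~$3$ in at most $4\ell$ variables and so has at most $3^{4\ell}$ components by B\'ezout's theorem. Therefore $p_1\le C^\ell$, and likewise $p_2,p_3\le C^\ell$. Finally, $p_1p_2p_3\,|b+\sum_i q_i/p_i|$ is either $0$ or the order of~$H_1(M)$, so $|b|\le C^\ell$.

\subsection{Volume and slopes of hyperbolic manifolds}

From now on $M$ is hyperbolic. Fix a Margulis constant, take the Margulis tubes of radius greater than~$3$, and decrease their radii by~$1$. We get closed tubes $V_1,\dots,V_m$ of radius greater than~$2$, with disjoint outer collars of width~$1$. Every point of
\[
X=M\sm\textstyle\bigcup_i\inr V_i
\]
is within distance~$3$ of the thick part, so the injectivity radius of~$M$ is bounded below on~$X$ by an absolute constant. The systoles of the flat tori~$\dd V_i$ are bounded below too, and their total area is at most $\vol(M)$. Let $x_i,y_i$ be a shortest basis of $H_1(\dd V_i)$. Then
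\begin{equation}\label{eq:basis}
m+\sum_i\bigl(\operatorname{length}(x_i)+\operatorname{length}(y_i)\bigr)~\le~C\vol(M).
\end{equation}
Write the meridian of~$V_i$ as $a_ix_i+b_iy_i$.

Realize the retraction by a map $f\colon Q\to M$ that sends the vertices to generic points of $\inr X$ and is totally geodesic on each simplex. Its area is at most~$\pi\ell$. The next claim is Cooper's argument~\cite{Co99}, applied to a retract.

\begin{claim}\label{cl:vol}
We have $\vol(M)\le\pi\ell$.
\end{claim}

\begin{proof}
Triangulate~$M$, map its $2$-skeleton to~$Q$ so as to induce~$\sigma$, and compose with~$f$. As $M$ is aspherical, this extends to a map $M\to M$ homotopic to the identity. It has a lift $\HH\to\HH$ that is proper and of degree one. Let $\Omega$ be a component of the preimage of $M\sm f(Q)$ in~$\HH$. The image of the boundary of some lifted $3$-simplex has nonzero winding number about a point of~$\Omega$, and hence about all of~$\Omega$. Thus $\Omega$ is bounded, has trivial stabilizer, and embeds in~$M$. The isoperimetric inequality in~$\HH$ gives $2\vol(\Omega)\le\operatorname{area}(\dd\Omega)$. Summing over the components of $M\sm f(Q)$ counts each triangle at most twice.
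\end{proof}

White~\cite{Wh01} and Agol and Liu~\cite{AL12} bounded the depth of a Margulis tube by presentation length. We need a bound for all tubes together. The first step of the proof uses the Dehn extensions of~\cite{AL12}.

\begin{claim}\label{cl:slopes}
We have $\sum_i\log(2+|a_i|+|b_i|)\le C\ell$.
\end{claim}

\begin{proof}
Fix~$i$, and let $s_i$ be the area of $f^{-1}(V_i)$. By the coarea formula, we can decrease the radius of~$V_i$ by at most~$1$ and get a tube~$V$ whose boundary~$T$ is transverse to~$f$ and has preimage of length at most~$2s_i$. Put $Q_V=f^{-1}(V)$ and $Q_T=f^{-1}(T)$, and consider
\[
\beta=f_*\circ\dd\colon H_2(Q_V,Q_T)\to H_1(T).
\]
All values of~$\beta$ die in $H_1(V)$, so they are multiples of the meridian.

\emph{Step 1: $\beta\ne0$.} Write $V=D^2\times S^1$, and let $\omega\colon T\to\dd D^2$ be the first coordinate. Suppose that $\beta=0$. Then the obstruction in $H^2(Q_V,Q_T)$ to extending $\omega\circ f$ over~$Q_V$ is torsion. So for some $k\ge1$ the map $(\omega\circ f)^k$ extends to $\omega'\colon Q_V\to\dd D^2$. Define $\psi\colon V\to V$ by $\psi(w,u)=(w^k,u)$. Let $M'$ be obtained by attaching $M\sm\inr V$ to~$V$ along $\psi|_T$, and let $X'=M'\sm\inr V$. Since $\psi$ is a homotopy equivalence, so is the map $\Psi\colon M\to M'$ that equals~$\psi$ on~$V$ and the identity elsewhere.

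Replacing the first coordinate of $\Psi\circ f$ on~$Q_V$ by~$\omega'$ gives a map $f'\colon Q\to X'$ that is homotopic to $\Psi\circ f$ in~$M'$. The manifold $M\sm\inr V$ is aspherical with incompressible boundary, and $\psi|_T$ is a covering, so $X'$ is aspherical. Hence $f'_*\sigma$ is induced by a map $M\to X'$, and this map is homotopic to~$\Psi$ in~$M'$. But $H_3(X')=0$, because the map $H_3(X',T)\cong\Z\to H_2(T)$ is multiplication by~$\pm k$. This is a contradiction.

\emph{Step 2: a cycle with small coefficients.} The two linear maps $T\to\R/\Z$ dual to $x_i,y_i$ are $C$-Lipschitz. By the coarea formula again, they have regular level circles whose preimages in~$Q_T$ consist of at most $Cs_i$ points in total.

The pair $(Q_V,Q_T)$ is a relative cell complex. Its $1$-cells are the components of the preimage of~$V$ in the edges. Its $2$-cells are the components of the preimage in the triangles. These are convex, since the lifts of~$V$ are convex, and so each has at most three $1$-cells in its boundary. Let $h_i$ be the number of $2$-cells that have three. Two disjoint compact convex subsets of a triangle cannot both meet all three sides, so $\sum_ih_i\le\ell$.

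The group $H_2(Q_V,Q_T)$ is the kernel of the cellular boundary matrix. Over~$\mathbb Q$, the kernel of a matrix is spanned by its vectors of minimal support. By Step~1, there is such a vector~$\tau$ with $\beta(\tau)\ne0$. Suppose that its support has $d$ elements. The corresponding columns have rank $d-1$. Keep $d-1$ independent rows, and scale~$\tau$ so that its entries are, up to sign, the maximal minors of the resulting matrix.

Consider the bipartite multigraph of incidences between these $d-1$ one-cells and $d$ two-cells. It is connected by minimality of the support, and it has at most $2d+h_i$ edges. So its cycle rank is at most $h_i+2$. Each minor is a signed count of the perfect matchings of a subgraph, and two such matchings differ by a cycle modulo~$2$. Hence the entries of~$\tau$ are at most $2^{h_i+2}$ in absolute value. Counting intersections with the two level circles, we see that the coordinates of $\beta(\tau)$ are at most $C2^{h_i}s_i$ in absolute value. As $\beta(\tau)$ is a nonzero multiple of the meridian,
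\[
|a_i|+|b_i|~\le~C\,2^{h_i}s_i .
\]
Take logarithms and sum, using $\sum_ih_i\le\ell$, $\sum_is_i\le\pi\ell$, and the bound $m\le C\ell$ given by~\eqref{eq:basis} and Claim~\ref{cl:vol}.
\end{proof}

\subsection{Counting hyperbolic manifolds}

As in~\cite{BGLM02}, we describe~$X$ by a net. Fix a small absolute constant $\rho>0$ such that $20\rho$ is less than the injectivity radius on~$X$ and loops in~$X$ of length at most $20\rho$ are null-homotopic in~$X$. (Contract such a loop in~$M$ and push the contraction radially out of the tubes.) Let $Z$ be a maximal $\rho$-separated set for the path metric of~$X$. Let $\mathcal G$ be the graph on~$Z$ that joins points at distance at most~$5\rho$. Radial projection shows that the metrics of $X$ and~$M$ are comparable at small distances. So, for an absolute constant $\rho'\in(0,\rho/2)$, the balls of radius~$\rho'$ in~$M$ about the points of~$Z$ are disjoint. Consequently, $\mathcal G$ has bounded degree, and $|Z|\le C\ell$ by Claim~\ref{cl:vol}.

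Filling in all $3$-cycles of~$\mathcal G$ gives a complex with fundamental group~$\pi_1(X)$, by the usual approximation of loops and of finely triangulated disks by points of~$Z$. By~\eqref{eq:basis}, the pairs $x_i,y_i$ are represented by pairs of closed edge paths, each pair with a common initial vertex, of total length at most~$C\ell$. The graph, these paths, and the integers $a_i,b_i$ determine~$\pi_1(M)$. By Mostow rigidity, they determine~$M$.

A general graph of this size takes about $\ell\log\ell$ bits to describe, which is too many. We reduce this by transferring the separators of the diagram to~$\mathcal G$.

\begin{claim}\label{cl:layout}
There is a function $\lambda\colon Z\to\{1,\dots,n\}$ such that
\[
\sum_{\text{edges }zw\text{ of }\mathcal G}|\lambda(z)-\lambda(w)|^{1/4}\le Cn
\qquad\text{and}\qquad
\sum_{v=1}^n|\lambda^{-1}(v)|^2\le Cn .
\]
\end{claim}

\begin{proof}
Apply Lemmas~\ref{lem:sep} and~\ref{lem:cycle} to a minimal diagram of~$M$, and straighten all simplices. For a node~$A$, let $W_A$ be the collection of triangles of the chains~$\phi_h$ that belong to edges in~$S(A)$. Its area is at most $C|S(A)|$. For a generic point $x\in M$, let $\deg_A(x)$ be the local degree of the chain $\sum_{v\in A}\zeta_v$ at~$x$. This degree is~$1$ at the root and is additive under bisection. Every edge leaving~$A$ lies in $S(A')$ for some node $A'\supsetneq A$, so $\deg_A$ can change only across the corresponding~$W_{A'}$.

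For each $z\in Z$, choose independently a uniformly distributed point~$z'$ in the $\rho'$-ball about~$z$. Starting at the root, pass to the first child if its degree at~$z'$ is positive, and to the second child otherwise. The degree stays positive, so we arrive at a crossing $v=\lambda(z)$ such that $z'$ lies in the image of~$\zeta_v$.

That image has volume at most~$C$, and the balls are disjoint. So $|\lambda^{-1}(v)|$ is bounded by a sum of independent indicators with total mean at most~$C$. Its square has mean at most~$C$, and the second sum has mean at most~$Cn$.

Let $zw$ be an edge of~$\mathcal G$, and let $[z',w']$ be the short geodesic segment. If the descents for $z'$ and~$w'$ part at a node~$A$, then the first child of~$A$ has different degrees at these points. Hence $[z',w']$ meets $W_{A'}$ for some $A'\supseteq A$, and $|\lambda(z)-\lambda(w)|<|A'|$. By the Crofton formula, the probability that $[z',w']$ meets $W_{A'}$ is at most $C$ times the area of the part of $W_{A'}$ in the $7\rho$-ball about~$z$. These balls have bounded overlap. Therefore the first sum has mean at most
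\[
C\sum_{A'}|A'|^{1/4}|S(A')|~\le~Cn .
\]
Some outcome thus satisfies both inequalities.
\end{proof}

Order~$Z$ so that $\lambda$ is nondecreasing, and order the tubes by the initial vertices of their paths. We encode~$M$ by the following sequence of integers:
\begin{enumerate}
\item $|Z|$, the first value of~$\lambda$, and its successive increments;
\item for each $z\in Z$, its degree and, for each neighbor~$w$, the difference $\lambda(w)-\lambda(z)$ and the position of~$w$ in $\lambda^{-1}(\lambda(w))$;
\item $m$, the successive gaps between the initial vertices of the paths, the lengths of the paths, and each step as a position in a list of neighbors;
\item the integers $a_i,b_i$.
\end{enumerate}
Define the \emph{weight} of a sequence $(k_1,k_2,\dots)$ as $\sum_j\log(2+|k_j|)$. Items (1)--(3) consist of at most $C\ell$ integers. By Claim~\ref{cl:layout} and the bound on degrees, they satisfy $\sum_j|k_j|^{1/4}\le Cn$. By concavity of the logarithm, their weight is at most $C\ell\log(2+Cn/\ell)$. Item~(4) has weight at most $C\ell$ by Claim~\ref{cl:slopes}. Thus the total weight is at most $Cn\eps\log(1/\eps)$.

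Since $\sum_{k\in\Z}(2+|k|)^{-3}<1/2$, there are at most $2e^{3u}$ finite integer sequences of weight at most~$u$. Together with the Seifert fibered case, this proves Proposition~\ref{P:few}.

\end{document}
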